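\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rel}{Rel}

\begin{document}
\title{Finitely generated groups elementarily equivalent to a solvable linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

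\begin{abstract}
We determine all finitely generated groups elementarily equivalent to an arbitrary finitely generated virtually solvable linear group of characteristic zero. They arise by enlarging one lattice in the FC-centre. There are finitely many of them up to isomorphism, and only one if the FC-centre is finite. We deduce that elementary equivalence of virtually polycyclic groups is decidable.
\end{abstract}

\section{Introduction}

\subsection{The classification problem for finitely generated groups}

We write $G\equiv H$ if the groups $G$ and $H$ are elementarily equivalent, that is, if they have the same first-order theory. The problem of Tarski and Malcev is to say in algebraic terms when this happens. For a finitely generated group $G$ a central case is to find its \emph{first-order genus}, the set of isomorphism classes of finitely generated groups $H\equiv G$. The group is \emph{first-order rigid} if its genus has one element.

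Linear groups show very different kinds of behaviour. A non-abelian free group has infinite genus \cite{KM,Sela}, while irreducible non-uniform higher rank arithmetic lattices of characteristic zero are first-order rigid \cite{ALM}. By the Tits alternative, a finitely generated linear group without non-abelian free subgroups is virtually solvable. We solve the problem for all groups on this side of the alternative in characteristic zero.

\subsection{On elementary classification of solvable groups}

Zilber \cite{Zil} showed that finitely generated nilpotent groups need not be first-order rigid. Oger proved that two such groups are elementarily equivalent exactly when $G\times\Z\cong H\times\Z$ \cite{O91}, and that two finitely generated virtually abelian groups are elementarily equivalent exactly when they have the same finite quotients \cite{O88}. Myasnikov and Sohrabi \cite{MS} described all models of the theory of a free nilpotent group of finite rank. They recover the action of $\Z$ on abelian sections from a bilinear map, and measure what cannot be recovered by a deformation of a cocycle. In \cite{MS2} they applied this scheme to the finitely generated models of any finitely generated nilpotent group. It is the starting point of the present paper.

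The most general earlier results that we know concern virtually polycyclic groups. Building on Lasserre's work \cite{Las}, Lasserre and Oger \cite[Theorem 1.1]{LO} characterized elementary equivalence in this class by the existence of certain embeddings of finite index. The genus of such a group is finite, because its members are virtually polycyclic with the same finite quotients \cite{SW}, so that the theorem of Grunewald, Pickel and Segal \cite{GPS} applies. That argument is already unavailable for metabelian groups, by examples of Pickel \cite{Pic}.

Beyond polycyclic groups, rigidity has been proved for particular families by showing that they are bi-interpretable with $\Z$. Examples are the solvable Baumslag--Solitar groups \cite{Khe}, the free metabelian groups and the groups $\Z^m\wr\Z^n$; see \cite{KMO}, whose introduction points out how little is known about the genus of other metabelian groups. Bi-interpretability cannot hold in general, since it fails for all finitely generated torsion-free nilpotent groups \cite{KMS}. Nor can the genus be finite for all solvable groups: Kharlampovich, Miasnikov and Osin \cite{KMO} found $2^{\aleph_0}$ non-isomorphic, elementarily equivalent central extensions of the linear group $\Z^2\wr\Z$ by a group of order two.

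\subsection{Results and the structure of the paper}

Let $\LL$ be the class of finitely generated virtually solvable groups which are linear over a field of characteristic zero, or equivalently over $\C$. It contains all virtually polycyclic groups and all finitely generated torsion-free metabelian groups (see \cite{Weh}). Its members may have any derived length, need not be finitely presented, and may have a centre of infinite rank. We write $\FC(G)$ for the FC-centre of $G$, the subgroup of elements with finitely many conjugates. Full splittings and lattice deformations are defined just after the statements; every group in $\LL$ has a full splitting.

\begin{thm}[Characterization Theorem]\label{main}
Let $G\in\LL$, let $(K,Y)$ be a full splitting of $G$, and let $H$ be any finitely generated group. The following are equivalent.
\begin{enumerate}
\item[(1)] $H\equiv G$.
\item[(2)] For every $n\geq1$ there is a subgroup $G_n\cong G$ of $H$, of finite index prime to $n$, such that $H=G_n\FC(H)$.
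\item[(3)] $H$ is isomorphic to a lattice deformation of $G$ along $(K,Y)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{genus}
Let $G\in\LL$ and let $(K,Y)$ be a full splitting of $G$.
\begin{enumerate}
\item[(a)] The first-order genus of $G$ is finite, and $G$ has a first-order rigid subgroup of finite index.
\item[(b)] If $Y=1$, in particular if $\FC(G)$ is finite, then $G$ is first-order rigid. Moreover $G$ is a prime model of its theory if and only if $Y=1$.
\item[(c)] Suppose that $Z(G)$ has finite index in $\FC(G)$, as happens when the Zariski closure of $G$ is connected. Then a finitely generated group $H$ satisfies $H\equiv G$ if and only if $H\times\Z\cong G\times\Z$.
\end{enumerate}
\end{thm}

\begin{thm}\label{alg}
There is an algorithm which, given a finite presentation of a virtually polycyclic group, lists its first-order genus without repetitions. Elementary equivalence of virtually polycyclic groups is decidable.
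\end{thm}

For virtually polycyclic groups the equivalence of (1) and (2) is, in a slightly different form, the theorem of Lasserre and Oger, and the prime ones were determined in \cite{OS,Las}. To our knowledge Theorems \ref{main} and \ref{genus} are new for the class $\LL$, and Theorem \ref{alg} is new. We do not treat positive characteristic, or models which are not finitely generated.

Section \ref{sec:char} proves $(1)\Rightarrow(2)\Rightarrow(3)$, first in outline and then in detail. Section \ref{sec:conv} proves $(3)\Rightarrow(1)$. Theorems \ref{genus} and \ref{alg} are proved in Section \ref{sec:genus}.

\subsubsection{Notation}

We write $G'$, $Z(G)$, $Z_2(G)$ and $\gamma_i(G)$ for the derived subgroup, the centre, the second centre and the terms of the lower central series. For $X\leq G$, the isolator $\Is_G(X)$ is the set of elements with a positive power in $X$. Abelian normal sections are written additively when regarded as modules, with $g$ acting by $x\mapsto gxg^{-1}$.

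\emph{Definable} means definable with parameters, and we allow quotients by definable equivalence relations, so that definable structures are the interpretable ones. We say \emph{$0$-definable} if no parameters are used. Sets are \emph{uniformly definable} if they are defined by one formula with varying parameters. A \emph{copy of $\Z$} is a definable ring isomorphic to $\Z$.

\subsubsection{Splittings and lattice deformations}

A \emph{splitting} of $G$ is a pair $(K,Y)$ of normal subgroups such that $K\cap Y=1$, the group $Y$ is free abelian of finite rank, and $E=G/KY$ is finite. Then $Y\leq\FC(G)$ and $Y$ is an $E$-module. The splitting is \emph{full} if
\[
\FC(K)=Z(K)\leq \Is_K(K').
\]

\begin{prop}\label{split}
Every $G\in\LL$ has a full splitting.
\end{prop}

For a homomorphism of $E$-modules $j:Y\to L$ put
\[
G_j=(L\rtimes G)/\{(-j(y),y):y\in Y\}.
\]
Thus $G_j$ is obtained by applying $j$ to a cocycle of the extension $1\to Y\to G\to G/Y\to1$. If $j$ is bijective then $G_j\cong G$. We call $G_j$ a \emph{lattice deformation of $G$ along $(K,Y)$} if $L$ is torsion-free and $j$ is injective with finite cokernel of order prime to $|E|$.

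Since $|E|$ annihilates the class of $G/K$ in $H^2(E,Y)$, there is a derivation
\begin{equation}\label{der}
d:G\to Y,\qquad d(K)=0,\qquad d(y)=|E|y\quad(y\in Y).
\end{equation}
If $j-j'=|E|f$ with $f\in\Hom_E(Y,L)$, then the automorphism $(x,g)\mapsto(x+f(d(g)),g)$ of $L\rtimes G$ takes $(-j(y),y)$ to $(-j'(y),y)$. Hence
\begin{equation}\label{cong}
j-j'\in|E|\Hom_E(Y,L)\quad\Longrightarrow\quad G_j\cong G_{j'}.
\end{equation}
The definition of $G_j$, \eqref{der} and \eqref{cong} remain valid when $Y$ is an arbitrary abelian group.

\begin{rem}
Deformations can change the group. Let $G=\langle a,t\mid a^{25}=1,\ t^{-1}at=a^6\rangle$, $K=1$, $Y=\langle t^5\rangle$, and let $j$ be multiplication by $2$. Then $G_j$ is obtained by adjoining a central element $u$ with $u^2=t^5$, and $G_j=\langle a\rangle\rtimes\langle t^2u^{-1}\rangle$ with exponent $11$ in place of $6$. This is a well-known non-isomorphic pair, since $11\not\equiv6^{\pm1}\pmod{25}$.
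\end{rem}

\section{Proof of the characterization theorem}\label{sec:char}

\subsection{An outline of the proof}

Call a group \emph{neat} if it is a finitely generated group of upper triangular complex matrices whose diagonal entries generate a torsion-free subgroup of $\C^\times$. Its \emph{dimension} is that of its Zariski closure. Three preliminary lemmas let us work with such groups.

\begin{lem}\label{neat}
Every $G\in\LL$ has a neat subgroup of finite index. A neat group $\Gamma$ is torsion-free, $\Is_\Gamma(\Gamma')$ is unipotent, and $\FC(\Gamma)=Z(\Gamma)$. If $X\neq1$ is a Zariski closed normal subgroup of $\Gamma$, then $\Gamma/X$ is isomorphic to a neat group of smaller dimension.
\end{lem}

\begin{lem}\label{eq}
Let $G\in\LL$ be generated by the finite tuple $\bar g$. There is a finite system of equations $\Rel_G(\bar x)$ whose solutions in any $H\equiv G$ are exactly the images of $\bar g$ under homomorphisms $G\to H$. For each endomorphism $\psi$ of $G$ the chain of kernels $\ker\psi^k$ stabilizes. In particular $G$ is Hopfian.
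\end{lem}

\begin{lem}\label{fin}
If $\Gamma$ is finitely generated and $\Gamma'$ is nilpotent, then $\Gamma'$ is $0$-definable in $\Gamma$. Every subgroup of finite index in $G\in\LL$ contains a $0$-definable normal subgroup of finite index.
\end{lem}

A definable abelian group is \emph{scalar} if the natural action of some copy of $\Z$ on it is definable. Definable subgroups, definable quotients and finite direct powers of a scalar group are scalar. The next statement plays the role of the coordinatization results of \cite{MS,MS2}.

\begin{prop}\label{series}
If $\Gamma$ is neat, then $\Gamma/Z(\Gamma)$ has a finite series of normal subgroups which are definable in $\Gamma$ and whose factors are scalar in $\Gamma$.
\end{prop}

For polycyclic groups the factors are finitely generated, and generation of each factor becomes a first-order condition. In $\LL$ they need not even be finitely generated as modules. Generation is instead decided in a metabelian quotient, and the difficulty is to define its kernel, since no bound on the commutator width of the unipotent part is available. We do this by approximating the kernel from above.

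\begin{prop}\label{second}
Let $Q$ be a finitely generated group and $N$ a $0$-definable nilpotent normal subgroup with $Q/N$ abelian. Then $\Is_N(N')$ is $0$-definable in $Q$.
\end{prop}

Now fix $G\in\LL$ with a finite generating tuple $\bar g$, and a $0$-definable neat normal subgroup $\Gamma$ of finite index. Let $\theta(\bar x)$ be a formula without parameters such that $G\models\theta(\bar g)$. A \emph{$\theta$-endomorphism} is an endomorphism $\psi$ of $G$ with $G\models\theta(\psi\bar g)$. We say that \emph{almost elementary endomorphisms} have a property if, for some such $\theta$, all $\theta$-endomorphisms have it. Finitely many such properties can be imposed at once.

\begin{thm}\label{key}
Almost elementary endomorphisms of $G$ preserve $\Gamma$ and $Z(\Gamma)$ and induce automorphisms of $\Gamma/Z(\Gamma)$.
\end{thm}

This is the heart of the paper. The two propositions will show that such a $\psi$ is bijective on a torsion-free metabelian quotient of $\Gamma/Z(\Gamma)$. That alone does not give surjectivity, because the torsion of $N/N'$ has been lost. We go on to find an endomorphism $\eta$ for which $\psi\eta$ is unipotent.

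\begin{cor}\label{endo}
Let $n\geq1$. Almost elementary endomorphisms $\psi$ of $G$ are injective, $\psi(G)$ has finite index prime to $n$, and $G=\psi(G)\FC(G)$.
\end{cor}

The last ingredient is purely algebraic.

\begin{prop}\label{deform}
Let $G,H\in\LL$ and let $(K,Y)$ be a full splitting of $G$. There is $n\geq1$ with the following property. If $G$ is embedded in $H$ with finite index $k$ prime to $n$ and $H=G\FC(H)$, then $H$ is isomorphic to a lattice deformation $G_j$ in which $j$ has cokernel of order $k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Then $H$ embeds in an ultrapower of $G$, which is virtually solvable and linear in characteristic zero. So $H\in\LL$. Let $\bar h$ generate $H$, fix $n$, and let $\theta_G$ and $\theta_H$ be formulas supplied by Corollary \ref{endo} for $G$ and $H$.

The sentence $\exists\bar x\,(\Rel_H(\bar x)\wedge\theta_H(\bar x))$ holds in $H$, hence in $G$. This gives $\alpha:H\to G$ with $G\models\theta_H(\alpha\bar h)$. Write $\alpha\bar h=\bar w(\bar g)$ for a tuple of words $\bar w$. The sentence
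\[
\exists\bar x\,\bigl(\Rel_G(\bar x)\wedge\theta_G(\bar x)\wedge\theta_H(\bar w(\bar x))\bigr)
\]
holds in $G$, hence in $H$. This gives $\varphi:G\to H$ such that $\varphi\alpha$ is a $\theta_H$-endomorphism and $H\models\theta_G(\varphi\bar g)$. Writing $\varphi\bar g$ in terms of $\bar h$ and repeating the step, we get $\beta:H\to G$ such that $\beta\varphi$ is a $\theta_G$-endomorphism. So $\varphi$ is injective. Its image contains $\varphi\alpha(H)$, so it has finite index prime to $n$ and $H=\varphi(G)\FC(H)$. This proves (2).

If (2) holds then $H\in\LL$, and (3) follows from Proposition \ref{deform}. The implication $(3)\Rightarrow(1)$ is Theorem \ref{conv}.
\end{proof}

\subsection{Proofs of the statements}

\begin{proof}[Proof of Lemma \ref{neat}]
By the Lie--Kolchin theorem $G$ has a triangularizable subgroup of finite index. Its diagonal entries generate a finitely generated abelian group. Requiring them to lie in a torsion-free subgroup of finite index gives a neat subgroup of finite index.

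Let $\Gamma$ be neat, with closure $\overline\Gamma$. An element with a unipotent power is unipotent, so $\Gamma$ is torsion-free and $\Is_\Gamma(\Gamma')$ is unipotent. Each rational character of $\overline\Gamma$ factors through the diagonal image of $\overline\Gamma$, so it is a Laurent monomial in the diagonal entries. Hence no non-trivial character has finite order, and the diagonal image is connected. Unipotent groups are connected in characteristic zero, so $\overline\Gamma$ is connected. Thus subgroups of finite index in $\Gamma$ are dense, which gives $\FC(\Gamma)=Z(\Gamma)$.

Finally $\Gamma/X$ embeds in the connected solvable group $\overline\Gamma/\overline X$, which has smaller dimension since $X$ is infinite. In a faithful triangular representation of this group the diagonal entries are characters of $\overline\Gamma$. So the image of $\Gamma$ is neat.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eq}]
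By the Hilbert basis theorem, any system of equations in finitely many variables over a linear group is equivalent to a finite subsystem. Apply this to the relations of $\bar g$. The equivalence is expressed by universal sentences, so it persists in $H$. Apply it next to the union over $k$ of the sets of relations of $\psi^k\bar g$. The finite subsystem is satisfied by some $\psi^k\bar g$, and the chain of kernels is constant from $k$ on.
\end{proof}

\subsubsection{Definable subgroups}

Let $Q$ be a finitely generated group, $N$ a nilpotent normal subgroup with $A=Q/N$ abelian, and $\Lambda=\Z A$. The groups $W_i=\gamma_i(N)/\gamma_{i+1}(N)$ are $\Lambda$-modules, and $W_1$ is finitely generated because $A$ is finitely presented. Let $D$ be normal in $Q$ with $N'\leq D\leq N$. Put $D_1=D$ and $D_i=\gamma_i(N)$ for $i\geq2$. A relation $\rho\subseteq D\times D$ \emph{lifts} $f\in\Lambda$ if
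\begin{enumerate}
\item[(L1)] $(x,y)\in\rho$ implies $y=fx$ in $D/N'$;
\item[(L2)] for all $i$ and $x\in D_i$ there is $y\in D_i$ with $(x,y)\in\rho$ and $y=fx$ in $D_i/D_{i+1}$.
\end{enumerate}
Conjugation by $g$ lifts $gN$. If $\rho$ and $\rho'$ lift $f$ and $f'$, then their composite lifts $ff'$, and $\{(x,yz^{\pm1}):(x,y)\in\rho,\ (x,z)\in\rho'\}$ lifts $f\pm f'$. So if $D$ is definable, every element of $\Lambda$ has a definable lift. For an ideal $I$ of $\Lambda$ define $D(I)\geq N'$ by $D(I)/N'=I\cdot(D/N')$. The following argument is of a kind familiar from the study of verbal width \cite{Words}.

\begin{lem}\label{width}
Suppose that $I=(f_1,\dots,f_k)$, that $\rho_j$ lifts $f_j$, and that $\Lambda/I$ is additively generated by the image of a finite set $T\subseteq A$. Then $D(I)$ is the set of products of $\ell$ elements, each of which is a commutator of two elements of $N$ or lies in the range of some $\rho_j$. Here $\ell$ depends only on $Q$, $N$, $k$ and $|T|$.
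\end{lem}

\begin{proof}
Such products lie in $D(I)$ by (L1). By (L2), each element of $I\cdot(D_i/D_{i+1})$ is represented by a product of $k$ elements of the ranges. Let $x_1,\dots,x_s$ generate the module $W_1$. For $i\geq2$ consider the subgroup $U=\sum_j[W_{i-1},x_j]$ of $W_i$. Since $[w,ax_j]=a[a^{-1}w,x_j]$ for $a\in A$, we have $W_i=\Lambda U$. Hence
\[
W_i=IW_i+\sum_{a\in T}aU.
\]
Each element of $aU$ is represented by a product of $s$ commutators. Correcting an element of $D(I)$ successively modulo $D_2,D_3,\dots$, we see that $\ell=c(k+s|T|)$ works, where $c$ is the class of $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fin}]
Let $g_1,\dots,g_r$ generate $\Gamma$. Apply Lemma \ref{width} with $N=D=\Gamma'$, the augmentation ideal, and the lifts $x\mapsto g_jxg_j^{-1}x^{-1}$. It shows that the elements of $\gamma_3(\Gamma)$ are bounded products of commutators. Modulo $\gamma_3(\Gamma)$ each element of $\Gamma'$ has the form $\prod_j[y_j,g_j]$. So $\Gamma$ has finite commutator width.

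The group $G$ is an extension of a nilpotent group by a finitely generated virtually abelian group. By Fitting's theorem it has a largest nilpotent normal subgroup $\Phi$, of class $c$ say. It is $0$-definable, since $x\in\Phi$ if and only if all commutators of weight $c+1$ in conjugates of $x$ vanish. For a suitable $m$ the $m$th powers in $G/\Phi$ commute. Their double centralizer is abelian and of finite index. Its preimage $\Gamma_0$ is $0$-definable, with $\Gamma_0'$ nilpotent. For any $n$ the subgroups $\Gamma_{i+1}=\{x^ny:x\in\Gamma_i,\ y\in\Gamma_i'\}$ are $0$-definable and of finite index. Since $\Gamma_0$ is solvable, a normal subgroup of index $n$ in $G$ contains one of them.
\end{proof}

An ideal of a commutative ring has \emph{degree one} if the quotient is a prime field $\F_p$. For a group element $g$ and an integer $c\geq1$ put
\[
\langle c\rangle_g=1+g+\dots+g^{c-1}.
\]
This is congruent to $c$ modulo $g-1$, and can be described using only the two group elements $g$ and $g^c$. The congruence is a classical device for interpreting arithmetic in rings and solvable groups.

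\begin{lem}\label{degone}
Let $A$ be an abelian group generated by $a_1,\dots,a_r$, and let $\Lambda=\Z A$.
\begin{enumerate}
\item[(a)] In a finitely generated domain of characteristic zero, the ideals of degree one have zero intersection.
\item[(b)] Let $\Lambda/\m=\F_p$, let $a_i\equiv c_i\pmod\m$ with $c_i\geq1$, and let $g=a^{p-1}$ for any $a\in A$. Then $\m$ is generated by $g-1$, $\langle p\rangle_g$ and the elements $a_i-\langle c_i\rangle_g$. The monomials of degree less than $k$ in the $a_i$ generate $\Lambda/\m^k$ additively.
\item[(c)] For a finitely generated $\Lambda$-module $M$ there is $k$ such that every element of $\bigcap_\m\m^kM$ has finite order, where $\m$ runs over the ideals of degree one.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $S$ be the domain and $s\neq0$. By the Nullstellensatz $S[1/s]$ maps to a number field. A number field has infinitely many primes of degree one, so $S[1/s]$ maps onto some $\F_p$.

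(b) We have $g-1\in\m=(p,a_1-c_1,\dots,a_r-c_r)$, which gives the first claim. Since $\Lambda=\Z+\m$, the products of $i$ of these last generators span $\m^i/\m^{i+1}$ additively, which gives the second.

(c) We may assume that $M$ is $\Z$-torsion-free. By primary decomposition we may also assume that it has one associated prime $\p$, with $\Lambda/\p$ of characteristic zero. Then $M$ embeds in $M_\p$, a module of finite length over an Artinian local $\Q$-algebra. This algebra has a coefficient field $F$ \cite[Theorem 7.7]{Eis}. So $M_\p\cong F^k$, and each $\lambda\in\Lambda$ acts by a triangular matrix with all diagonal entries equal to its residue $\chi(\lambda)\in F$. There is a finitely generated subring $S\subseteq F$ which contains the entries of all these matrices and satisfies $M\subseteq S^k$.

Given $0\neq u\in M$, use (a) to choose $\pi:S\to\F_p$ with $\pi(u)\neq0$. The ideal $\m=\ker\pi\chi$ acts on $\F_p^k$ by strictly triangular matrices. So $\pi(\m^kM)=0$ and $u\notin\m^kM$.
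\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Keep the notation $A$, $\Lambda$, $W_1$, and put $J=\Is_N(N')$. Call an associated prime $\p$ of $W_1$ \emph{periodic} if $A$ has finite image in $\Lambda/\p$. Choose $e\geq1$ so that the ideal $\bb=(a^e-1:a\in A)$ lies in all periodic primes. By the Artin--Rees lemma there is $m$ such that no non-zero element of $\bb^mW_1$ is annihilated by $\bb$. So no associated prime of $\bb^mW_1$ is periodic. Define $D$ by $D/N'=\bb^mW_1$. Since $\Lambda/\bb^m$ is additively finitely generated, $D=N(\bb^m)$ is definable by Lemma \ref{width}.

The group $A$ is not a finite union of subgroups of infinite index. So some $a\in A$ has infinite order modulo every associated prime of $D/N'$. Then $a^n-1$ is injective on $D/N'$ for all $n\geq1$.

Let $g\in Q$ map to a positive power of $a$, and let $c\geq1$. We claim that
\[
\rho=\{(x,y)\in D\times D:\ xg\text{ commutes with }yg^c\}
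\]
lifts $\langle c\rangle_g$. If $(x,y)\in\rho$, then $(g-1)y=(g^c-1)x$ in $D/N'$, and cancelling $g-1$ gives (L1). For (L2) take
\[
y=(xg)^cg^{-c}=x\cdot gxg^{-1}\cdots g^{c-1}xg^{1-c}.
\]
These relations are uniformly definable, with parameters $g$ and $g^c$.

Take $k$ as in Lemma \ref{degone}(c) for $M=D/N'$. By Lemma \ref{degone}(b), for each ideal $\m$ of degree one, $\m^k$ has a bounded number of generators with uniformly definable lifts. Also $\Lambda/\m^k$ is additively generated by a fixed finite subset of $A$. By Lemma \ref{width} there is one formula $\tau(x,\bar z)$, without parameters, whose instances include definitions of all the subgroups $D(\m^k)$.

Let $J_0$ be the intersection of all sets $\tau(Q,\bar z)$ which are subgroups containing every commutator of two elements of $N$. This is $0$-definable, and
\[
N'\leq J_0\leq\bigcap_\m D(\m^k)\leq J.
\]
The Noetherian module $J/N'$ has finite exponent $t$. Thus $J=\{x\in N:x^t\in J_0\}$.
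\end{proof}

\subsubsection{Scalar sections}

We use the theorem of Dittmann and Pop \cite{DP} that a finitely generated field $F$ of characteristic zero is bi-interpretable with $\Z$. Consequently every relation on $F$ which is arithmetical in a computable presentation of $F$ is definable in $F$. In particular the subring $\Z$, the exponentiation $F^\times\times\Z\to F^\times$ and some bijection $F\to\Z$ are definable in $F$.

\begin{lem}\label{field}
Let a definable finitely generated group $\Gamma$ act definably on a definable abelian group $B\neq0$. Suppose that the image $R$ of $\Z\Gamma$ in $\End B$ is a commutative domain of characteristic zero in which $\Gamma$ has infinite image. Suppose also that the $R$-module $B$ embeds in a free $R[1/f]$-module, for some $0\neq f\in R$. Then the fraction field $F$ of $R$ is definable, together with the map $\Gamma\to F^\times$ and the relation $z=\lambda y$ on $F\times B\times B$. In particular $B$ and $\Gamma/C_\Gamma(B)$ are scalar.
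\end{lem}

\begin{proof}
We first define the relation $w\in Fv$ for $v,w\in B^2$. Choose $a\in\Gamma$ of infinite order in $R^\times$. Let $\m$ be an ideal of $R$ with $R/\m=\F_p$, and put $g=a^{p-1}$. On $B^2$, the equation $y=\langle c\rangle_gx$ is equivalent to $(g-1)y=(g^c-1)x$. So the subgroups $\m B^2$ are uniformly definable, by Lemma \ref{degone}(b). Hence one formula $\tau(w,v,\bar z)$ defines, for suitable values of $\bar z$, each of the sets
\[
S_\m(v)=\{w\in B^2:(g-1)w=(h-1)v\text{ for some }h\in\Gamma\}+\m B^2.
\]
We have $0\in S_\m(v)\subseteq Fv+\m B^2$. Replacing $h$ by $hg^c$ replaces $w$ by $w+h\langle c\rangle_gv$, and $h\langle c\rangle_g$ takes every value modulo $\m$. So $S_\m(v)+Rv=S_\m(v)$.

Let $L(v)$ be the intersection of all sets $\tau(B^2,v,\bar z)$ which contain $0$ and are invariant under translation by $\pm hv$ for every $h\in\Gamma$. It is definable uniformly in $v$, and
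\[
Rv\subseteq L(v)\subseteq\bigcap_\m(Fv+\m B^2).
\]
If $w\notin Fv$, the hypothesis gives an $R$-linear map $l:B^2\to R[1/f]$ with $l(v)=0\neq l(w)$. By Lemma \ref{degone}(a) there is $\m$ with $l(w)\notin\m R[1/f]$, so $w\notin Fv+\m B^2$. Thus $Rv\subseteq L(v)\subseteq Fv$. It follows that $w\in Fv$ if and only if $w=0$ or $L(w)\cap L(v)\neq\{0\}$.

Represent $\lambda\in F$ by the pairs $(y,z)\in B^2$ with $y\neq0$ and $z=\lambda y$. Every $\lambda$ is represented. A pair with $y\neq 0$ represents something if and only if $(z,0)\in F(y,0)$, and two such pairs $(y,z)$, $(y',z')$ represent the same element if and only if $(z,z')\in F(y,y')$. An equation $\lambda+\mu=\nu$ or $\lambda\mu=\nu$ can be tested on any $y\neq0$ for which the relevant multiples lie in $B$, and such a $y$ exists by clearing denominators. This defines $F$ and its action. The last assertion follows from the theorem of Dittmann and Pop.
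\end{proof}

\begin{proof}[Proof of Proposition \ref{series}]
We use induction on the dimension. We may assume that $\Gamma$ is not abelian. Let $g_1,\dots,g_r$ generate $\Gamma$.

\emph{Case 1: $Z(\Gamma)\neq1$.} By induction, applied to $\Gamma/Z(\Gamma)$, there is a suitable series between $Z_2(\Gamma)$ and $\Gamma$. It remains to treat $U=Z_2(\Gamma)/Z(\Gamma)$, which we may assume non-trivial. We use a variant of Myasnikov's ring of a bilinear map \cite{Mya}. Put $V=\Gamma/C_\Gamma(Z_2(\Gamma))$. Commutation gives a bi-additive map $b:U\times V\to Z(\Gamma)$ which is non-degenerate in both variables. As $Z(\Gamma)$ is torsion-free, $V$ is free abelian of finite rank. Choose generators $v_j$ of $V$, and finitely many $u_i\in U$ such that no non-zero element of $V$ is orthogonal to all of them. Consider the ring
\[
P=\{(\alpha,\beta)\in\End U\times(\End V)^{\rm op}:\ b(\alpha u,v)=b(u,\beta v)\text{ for all }u,v\}.
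\]
A pair $(\alpha,\beta)\in P$ is uniformly definable from the finite tuple $(\alpha u_i,\beta v_j)_{i,j}$. Indeed, $\alpha u$ is the unique $u'$ with $b(u',v_j)=b(u,\beta v_j)$ for all $j$, and $\beta v$ is the unique $v'$ with $b(u_i,v')=b(\alpha u_i,v)$ for all $i$. It is a first-order condition on a tuple that these rules give an element of $P$. So $P$ and its action on $U$ are definable.

Since $\beta$ determines $\alpha$, the centre $C$ of $P$ is additively free of finite rank. Some product of maximal ideals of the Artinian ring $C\otimes\Q$ is zero. Intersecting these with $C$ gives prime ideals with $\p_1\cdots\p_k=0$, each $C/\p_i$ being an order in a number field. The $\p_i$ are finitely generated, hence definable. So are the subgroups $U_i=\{u:\p_1\cdots\p_iu=0\}$, and $U_i/U_{i-1}$ is a definable $C/\p_i$-module. The ring $\Z$ is definable in the fraction field of $C/\p_i$, hence in $C/\p_i$. So these factors are scalar.

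\emph{Case 2: $Z(\Gamma)=1$.} The group $B_0=Z(C_\Gamma(\Gamma'))$ is abelian, normal, definable and Zariski closed. It contains $Z(\Gamma')\neq1$ and is a module over $\Lambda=\Z[\Gamma/\Gamma']$. Let $\p$ be maximal among the annihilators of its non-zero elements, and put $B=\{x\in B_0:\p x=0\}$. Then $B$ is again normal, definable and closed. It is a non-zero torsion-free module over the domain $R=\Lambda/\p$, which has characteristic zero. The image of $\Gamma$ in $R^\times$ is infinite because $\FC(\Gamma)=1$.

Let $\Gamma\leq GL_n(S)$, where $S\subseteq\C$ is a finitely generated ring containing $1/n!$. The abelian group $B\cap\Gamma'$ is unipotent, and $Z(\Gamma)=1$. So
\[
x\longmapsto\bigl(\log(g_jxg_j^{-1}x^{-1})\bigr)_{j\leq r}
\]
is a $\Gamma$-equivariant additive embedding of $B$ in $M_n(S)^r$. The $S$-span $\widetilde B$ of the image is a finitely generated module over the finitely generated $R$-algebra $R\otimes_\Z S$. By generic freeness \cite[Theorem 14.4]{Eis}, $\widetilde B[1/f]$ is free over $R[1/f]$ for some $0\neq f\in R$. As $B$ is $R$-torsion-free, it embeds in this module. By Lemma \ref{field}, $B$ and $\Gamma/C_\Gamma(B)$ are scalar.

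Let $X/B=Z(\Gamma/B)$. By induction there is a suitable series between $X$ and $\Gamma$. The factor $X/C_X(B)$ embeds definably in $\Gamma/C_\Gamma(B)$. The map $x\mapsto([x,g_j])_j$ is a definable injective homomorphism $C_X(B)\to B^r$. So both $X/C_X(B)$ and $C_X(B)$ are scalar.
\end{proof}

\subsubsection{Almost elementary endomorphisms}

We return to $G$, $\bar g$ and $\Gamma$ as in Theorem \ref{key}. Definability now refers to $G$. Every definable object $X$ can be defined with parameters $\bar g$. Fix such a definition, and let $X^\psi$ be the object defined by the same formulas with parameters $\psi\bar g$. We shall often use the following immediate principle.
\begin{quote}
A true first-order statement about finitely many definable objects $X$ and elements $b$ remains true for the $X^\psi$ and the $\psi(b)$, for almost elementary $\psi$.
\end{quote}
For example, almost elementary endomorphisms preserve a given $0$-definable normal subgroup of finite index and induce automorphisms of the quotient: apply the principle to generators of the subgroup and to coset representatives.

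Put
\[
Q=\Gamma/Z(\Gamma),\quad N=\Is_Q(Q'),\quad A=Q/N,\quad V=N/\Is_N(N'),\quad\VV=A\oplus V,\quad\Lambda=\Z A.
\]
By Lemma \ref{neat}, $Q$ is neat and $N$ is torsion-free nilpotent. The subgroup $N$ is $0$-definable, since $N/Q'$ is finite. By Proposition \ref{second}, $\VV$ is a $0$-definable, finitely generated, $\Z$-torsion-free $\Lambda$-module, the action on $A$ being trivial. Every endomorphism $\eta$ of $Q$ acts on $\VV$, with $\eta(qv)=\eta(q)\eta(v)$. Theorem \ref{key} is clear if $Q=1$, so assume $Q\neq1$. Then $\VV\neq0$.

Call a copy of $\Z$ \emph{good} if it acts definably on a non-zero torsion-free group $X/X'$, where $X'<X$ are definable submodules of $\VV$. We identify each copy with $\Z$ by the unique ring isomorphism, which need not give a definable map between two copies.

\begin{lem}\label{good}
If $\sZ$ is a good copy, then so is $\sZ^\psi$, for almost elementary $\psi$.
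\end{lem}

\begin{proof}
By the principle above, we may assume the following. The ring $\sZ^\psi$ is discretely ordered. It acts without torsion on a non-zero quotient $B$ of definable submodules of $\VV$. For each $n\in\sZ^\psi$ some $m\neq0$ is divisible by all $k$ with $0<k\leq n$. If $\sZ^\psi\not\cong\Z$, take $n$ larger than every integer. For $0\neq b\in B$, the element $mb\neq0$ is then divisible by every positive integer. This is impossible, since a finitely generated $\Lambda$-module is residually finite.
\end{proof}

\begin{lem}\label{pin}
Let $\sZ_1,\dots,\sZ_s$ be good copies, possibly with repetitions, and let $P\subseteq\sZ_1\times\dots\times\sZ_s$ be definable. Then $P^\psi=P$ as subsets of $\Z^s$, for almost elementary $\psi$.
\end{lem}

\begin{proof}
Finitely generated linear groups have solvable word problem \cite{Rab}, so $G$ is interpretable in $\Z$. Under this interpretation the isomorphisms $\Z\to\sZ_i$ are arithmetical, being given by recursion. Hence every definable subset of a product of copies is arithmetical. If $s=1$, then $P$ is defined in $\sZ_1$ by a formula of the language of rings, and the same formula defines $P^\psi$ in $\sZ_1^\psi\cong\Z$.

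Let $s>1$ and use induction. Suppose first that the isomorphism $\sZ_i\to\sZ_s$ is definable for some $i<s$. Its formula also defines the isomorphism $\sZ_i^\psi\to\sZ_s^\psi$. An arithmetical pairing function then merges two coordinates into one, and we are done.

Suppose that no such isomorphism is definable. We claim that every definable function $e$ from a product of copies $\sZ_i$ with $i<s$ to the non-negative part of $\sZ_s$ is bounded. Take a counterexample with the fewest variables. If there were more than one, the maximum over the last variable would exist and would be a counterexample with fewer. So $e$ is defined on one copy $\sZ_i$, and we may assume it unbounded on the non-negative part. The set
\[
T=\{n\geq0:\ e(n)>e(n')\text{ whenever }0\leq n'<n\}
\]
is infinite, and $e$ is increasing on it. The sets $T$ and $e(T)$ are arithmetical, so their increasing enumerations are definable in $\sZ_i$ and $\sZ_s$ respectively. Composing these with $e$ defines the isomorphism $\sZ_i\to\sZ_s$. This contradiction proves the claim.

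Since $P$ is arithmetical, there is a ring formula $\sigma(m,z)$ such that each fibre $P_{\bar a}\subseteq\sZ_s$ equals $\sigma(m,\sZ_s)$ for some $m\geq0$. The least such $m\in\sZ_s$ is a definable function of $\bar a$, hence is bounded. So $P$ is a finite union of products $P'\times P''$ of definable sets $P'\subseteq\sZ_1\times\dots\times\sZ_{s-1}$ and $P''\subseteq\sZ_s$, and induction applies.
\end{proof}

Call a definable set \emph{internal} if it has a definable injection into a finite product of good copies. Such a product has a definable well-order. So the class of internal sets is closed under definable images, as well as under finite products.

\begin{lem}\label{internal}
The module $\VV$ has a finite series of definable submodules with internal factors.
\end{lem}

\begin{proof}
If $V\neq0$, let $\p$ be maximal among the annihilators of non-zero elements of $V$. Then $\{v:\p v=0\}$ is definable and torsion-free over $\Lambda/\p$, and the quotient of $V$ by it is $\Z$-torsion-free. Repeating this gives a finite definable series of $\VV$ in which each non-zero factor $B$ is a normal section of $Q$ and a finitely generated torsion-free module over a domain $R=\Lambda/\p$ of characteristic zero.

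If $A$ has infinite image in $R$, then Lemma \ref{field} applies, since $B$ embeds in a free $R$-module. Choose an $F$-basis $b_1,\dots,b_k\in B$ of $B\otimes_RF$ and $0\neq f\in R$ with $fB\subseteq\sum Rb_i$. The coordinates of $fb$ give a definable injection $B\to F^k$. The field $F$ is in definable bijection with its subring $\Z$, which is a good copy. So $B$ is internal.

Otherwise $B$ is a finitely generated abelian group. Intersecting with the series of Proposition \ref{series} refines $B$ into finitely generated scalar factors. An infinite such factor is a definable image of a power of the copy acting on it. That copy is good, since a suitable multiple of the factor is non-zero and torsion-free. Finally, $\VV$ is infinite, so some good copy exists and the finite factors are internal as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\psi$ be almost elementary. Choose generators of $\Gamma$, with images $q_1,\dots,q_r$ in $Q$. These satisfy $\Rel_Q$, so the images of the generators under $\psi$ satisfy it modulo $Z(\Gamma)$. Hence $\psi$ preserves $Z(\Gamma)$ and induces an endomorphism of $Q$, which we also call $\psi$.

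The sum of two internal submodules is internal, and $\VV$ is Noetherian. So we can put $X_0=0$ and let $B_i=X_i/X_{i-1}$ be the largest definable internal submodule of $\VV/X_{i-1}$. This series contains term by term any other ascending definable series which starts at $0$ and has internal factors. By Lemma \ref{internal}, $X_s=\VV$ for some $s$. Fix definable injections $\kappa_i$ of the $B_i$ into products of good copies.

\emph{Step 1: $\psi$ is bijective on $\VV$.} The $X_i^\psi$ form a series of submodules of $\VV$, and $X_i^\psi$ contains the images of finitely many module generators of $X_i$. So $\psi$ induces maps $B_i\to B_i^\psi$. Apply Lemma \ref{pin} to the images under $\kappa_i$ of the set $B_i$, the graph of addition, the graphs of the actions of the $q_j$, and finitely many module generators of $B_i$. We find that $c_i=(\kappa_i^\psi)^{-1}\kappa_i$ is an additive bijection $B_i\to B_i^\psi$, that $c_i(q_jb)=\psi(q_j)c_i(b)$, and that $c_i$ agrees with $\psi$ on the generators. Hence $c_i$ is the map induced by $\psi$, that is,
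\begin{equation}\label{coord}
\kappa_i^\psi\circ\psi=\kappa_i.
\end{equation}
So $\psi$ is bijective on $\VV$, and $\psi(X_i)=X_i^\psi$.

\emph{Step 2: $X_i^\psi=X_i$.} The factors $B_i^\psi$ are internal by Lemma \ref{good}. Hence $\psi(X_i)=X_i^\psi\subseteq X_i$. The preimages $\psi^{-k}(X_i)$ form an ascending chain of submodules, which stabilizes. As $\psi$ is bijective on $\VV$, we get $\psi(X_i)=X_i$.

\emph{Step 3: an inverse on the factors.} For each $i$ take a finite set of module generators of $X_i$, together with their translates by $q_1,\dots,q_r$. List all these elements as $b_1,\dots,b_m$, with $b_l$ chosen for $X_{i(l)}$. By Lemma \ref{eq} the set of tuples $(\eta b_l)_l$ with $\eta\in\End Q$ is $0$-definable, because $\eta b_l$ is given by fixed words in $\eta q_1,\dots,\eta q_r$. Put
\[
\Omega=\bigl\{(\eta b_l+X_{i(l)-1})_l:\ \eta\in\End Q,\ \eta b_l\in X_{i(l)}\text{ for all }l\bigr\}\subseteq\prod_lB_{i(l)}.
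\]
Parameters enter this definition only through the $X_i$, so $\Omega^\psi=\Omega$ by Step 2. Write $\kappa=\prod_l\kappa_{i(l)}$. Lemma \ref{pin} and \eqref{coord} give
\[
\kappa^\psi(\Omega^\psi)=\kappa(\Omega)=\kappa^\psi(\psi(\Omega)).
\]
Therefore $\psi(\Omega)=\Omega$. Now $\Omega$ contains the tuple given by the identity of $Q$. So there is $\eta\in\End Q$, preserving all the $X_i$, such that $\zeta=\psi\eta$ fixes each $b_l$ modulo $X_{i(l)-1}$.

If $b$ is one of the chosen generators of $B_i$, then $\zeta(q_j)b=\zeta(q_jb)=q_jb$ in $B_i$. Since $\Lambda$ is commutative, $\zeta(q_j)$ and $q_j$ act in the same way on all of $B_i$. So $\zeta$ is $\Lambda$-linear on $B_i$ and fixes generators. Thus it is the identity on $B_i$, and $(\zeta-1)^s=0$ on $\VV$.

\emph{Step 4: $\psi$ is an automorphism of $Q$.} The subgroups $N_i=\Is_N(\gamma_i(N))$ form a finite central series of $N$. It is preserved by $\zeta$ and has torsion-free factors. Commutation gives $\zeta$-equivariant surjections
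\[
(V\otimes\Q)^{\otimes i}\longrightarrow(N_i/N_{i+1})\otimes\Q.
\]
A tensor power of a unipotent operator is unipotent. So $\zeta-1$ is nilpotent on each $N_i/N_{i+1}$, as it is on $A$. Hence $\zeta$ is bijective on all these factors, and is an automorphism of $Q$. Thus $\psi$ is surjective on $Q$, and $Q$ is Hopfian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{endo}]
We may assume $n\geq2$. Let $t$ be the order of the torsion subgroup of $M=\Gamma/\Gamma'$. An almost elementary $\psi$ induces automorphisms of $G/\Gamma$, of $M/ntM$ and, by Theorem \ref{key}, of $\Gamma/Z(\Gamma)$. Hence $\Gamma=\psi(\Gamma)Z(\Gamma)$. This gives $G=\psi(G)\FC(G)$ and $\psi(\Gamma')=\Gamma'$.

The cokernel $C$ of $\psi$ on $M$ satisfies $C=ntC$, so it is finite of order prime to $n$, and $[G:\psi(G)]=|C|$. The kernel of $\psi$ on $M$ is therefore torsion. It is trivial, because the torsion subgroup embeds in $M/ntM$. So $\ker\psi\leq\Gamma'$. Choose $k$ with $\ker\psi^k=\ker\psi^{k+1}$. If $\psi(x)=1$, then $x=\psi^k(y)$ for some $y\in\Gamma'$. Then $y\in\ker\psi^{k+1}$, so $x=1$.
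\end{proof}

\subsubsection{Full splittings}

We use two standard facts.
\begin{enumerate}
\item[(T)] If $M_0$ has finite index in a group $M$, and $z\in Z(M)\cap M_0$ has finite order modulo $M'$, then $z$ has finite order modulo $M_0'$. Indeed the transfer sends $zM'$ to $z^{[M:M_0]}M_0'$.
\item[(S)] Let $E$ be a finite group and $\pi:U\to M$ a surjection of $E$-modules, with $M$ free abelian. Then there is an $E$-homomorphism $s:M\to U$ with $\pi s=|E|$, namely the sum of the conjugates of an additive section.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{split}]
Let $\Gamma$ be a neat normal subgroup of finite index. Let $M$ be the image of $Z(\Gamma)$ in the $G/\Gamma$-lattice $M_1=\Gamma/\Is_\Gamma(\Gamma')$. Take $s:M\to Z(\Gamma)$ as in (S) and put $Y=s(M)$. By Maschke's theorem $M_1$ has a submodule $M_2$ with $M\cap M_2=0$ and $M+M_2$ of finite index. Let $K$ be its preimage in $\Gamma$. Then $(K,Y)$ is a splitting.

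An element $z\in\FC(K)$ centralizes $Y$, so it lies in $\FC(\Gamma)=Z(\Gamma)$. Thus $\FC(K)=Z(K)$. The image of $z$ lies in $M\cap M_2=0$, so $z$ has finite order modulo $\Gamma'$. By (T) it has finite order modulo $(KY)'=K'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
Fix a neat normal subgroup $H_0$ of finite index in $H$. Let $t$ be the order of the torsion subgroup of $H_0/H_0'$, and put $n=t\,|E|\,[H:H_0]$. Suppose that $G\leq H$ is as in the statement.

Let $W$ be the group of $n$th powers in $Z(H_0)=\FC(H)\cap H_0$. The exponent of $\FC(H)/W$ divides $n^2$, so $[H:GW]$ divides a power of $n$. It also divides $k$, so $H=GW$. Now $Z(H_0)\cap G$ has index $k$ in $Z(H_0)$, so each element of $W\cap G$ is the $n$th power of an element of $G$. Therefore
\[
W\cap G\leq\FC(K\times Y)=Z(K)\times Y.
\]
So $KY$ centralizes a subgroup of finite index in the torsion-free abelian normal subgroup $W$, and hence centralizes $W$. It follows that $U=WZ(K)Y$ is an abelian normal subgroup of $H$ and an $E$-module. Moreover $H=GU$, and $U\cap G=Z(K)\times Y$ has index $k$ in $U$.

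We claim that $L=U/Z(K)$ is torsion-free. Suppose $u\in U$ has a positive power in $Z(K)$. By fullness and (T), a positive power of $u$ lies in $(K\cap H_0)'\leq H_0'$. Hence $u^n\in H_0'$. But $H_0=(G\cap H_0)W$, so $H_0'\leq G$. Thus $u^n\in U\cap G$. As $n$ is prime to $k$, we get $u\in Z(K)\times Y$, and so $u\in Z(K)$.

Let $\pi:U\to L$ be the projection and $j$ its restriction to $Y$. Then $j$ is injective with cokernel of order $k$, so $G_j$ is a lattice deformation. The $E$-homomorphism $s_1:L\to Y$ given by $s_1(x)=j^{-1}(kx)$ satisfies $\pi s_1=k$. By (S) there is an $E$-homomorphism $s_2:L\to U$ with $\pi s_2=|E|$. Choose integers with $ak+b|E|^2=1$. Then $s=as_1+b|E|s_2$ is an equivariant section of $\pi$. For $y\in Y$ we have
\[
s(j(y))=y+|E|f(y),\qquad\text{where }f(y)=b\bigl(s_2(j(y))-|E|y\bigr)\in Z(K).
\]
With $d$ as in \eqref{der}, put $\sigma(g)=f(d(g))\,g$. This endomorphism of $G$ is the identity on $K$ and on $G/K$, so it is an automorphism. On $Y$ it equals $sj$.

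Since $\sigma(g)$ and $g$ act alike on $U$, the map $(x,g)\mapsto s(x)\sigma(g)$ is a homomorphism $L\rtimes G\to H$. It is onto because $U=Z(K)s(L)$. We have $s(x)\in G$ exactly when $x\in j(Y)$, so its kernel is $\{(-j(y),y):y\in Y\}$. Hence $H\cong G_j$.
\end{proof}

\section{Lattice deformations and elementary equivalence}\label{sec:conv}

The remaining implication needs no solvability. As in \cite{O88,MS,LO}, the deformation is shown to disappear in an ultrapower. A star denotes the ultrapower over a fixed non-principal ultrafilter on $\mathbb N$. By saturation the natural map $\Z^*\to\widehat\Z=\prod_p\Z_p$ is onto. Its kernel $\mathcal D$ is a $\Q$-vector space, so additively
\[
\Z^*\cong\widehat\Z\oplus\mathcal D.
\]

\begin{thm}\label{conv}
Let $(K,Y)$ be a splitting of any group $G$. Every lattice deformation $G_j$ along $(K,Y)$ is elementarily equivalent to $G$.
\end{thm}

\begin{proof}
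Let $j:Y\to L$ have cokernel of order $k$, and let $p$ be a prime dividing $k$. Since $p\nmid|E|$, the $\F_pE$-modules $Y/pY$ and $L/pL$ are semisimple. They have the same Brauer character, so they are isomorphic. By averaging over $E$, an isomorphism between them lifts to an $E$-homomorphism $Y\to L$. The Chinese remainder theorem now gives $j'\in\Hom_E(Y,L)$ which is bijective modulo every prime dividing $k$.

Let $\varepsilon$ be the projection of $\Z^*$ onto the summand $\prod_{p\mid k}\Z_p$. Then $k$ is invertible on $(1-\varepsilon)\Z^*$, and every integer prime to $k$ is invertible on $\varepsilon\Z^*$. We have $Y^*=Y\otimes\Z^*$, $L^*=L\otimes\Z^*$ and $j^*=j\otimes1$. The map
\[
\mu=j\otimes(1-\varepsilon)+j'\otimes\varepsilon:\ Y^*\to L^*
\]
is an isomorphism of $E$-modules. The difference $\mu-j^*=(j'-j)\otimes\varepsilon$ lies in $|E|\Hom_E(Y^*,L^*)$. Applying \eqref{cong} to $G^*$ and $(K^*,Y^*)$ we get
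\[
(G_j)^*\cong(G^*)_{j^*}\cong(G^*)_\mu\cong G^*.\qedhere
\]
\end{proof}

\section{The first-order genus}\label{sec:genus}

\begin{proof}[Proof of Theorem \ref{genus}]
(a) By the Jordan--Zassenhaus theorem there are finitely many $E$-lattices $L$ of the same rank as $Y$, up to isomorphism. For each of them $\Hom_E(Y,L)/|E|\Hom_E(Y,L)$ is finite. So the genus is finite, by Theorem \ref{main} and \eqref{cong}. The pair $(K,Y)$ is also a full splitting of $K\times Y$, and the deformations of this group are the groups $K\times L\cong K\times Y$.

(b) If $Y=1$, the only deformation is $G$. Moreover Corollary \ref{endo} and Proposition \ref{deform} show that, for some $\theta$, all $\theta$-endomorphisms are automorphisms. So $\Rel_G\wedge\theta$ defines the orbit of $\bar g$ under the automorphism group. Thus $G$ is atomic, and hence prime.

Suppose $Y\neq1$. Choose a positive $\nu\in\mathcal D$. As $\mathcal D$ is divisible, there is an additive map $\delta:\Z^*\to\mathcal D$ with $\delta(\mathcal D)=0$ and $\delta(1)=\nu$. The endomorphism $g\mapsto(1\otimes\delta)(d^*(g))\,g$ of $G^*$ is the identity modulo $Y^*$. It is invertible on $Y^*$ because $\delta^2=0$. So it is an automorphism. By \L o\'s's theorem, for each $\theta$ true of $\bar g$ there is an integer $m>0$ such that $\psi_m:g\mapsto(m\,d(g))\,g$ is a $\theta$-endomorphism. Its image has index $(1+m|E|)^{\operatorname{rank}Y}>1$. If $G$ were prime, we could take for $\theta$ a formula isolating the type of $\bar g$. Corollary \ref{endo} would then make this index prime to every $n$, which is absurd.

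(c) An isomorphism $G\times\Z\cong H\times\Z$ implies $G\equiv H$ for all groups \cite{O83}. Conversely let $H\cong G_j$; compare \cite[Proposition 1.2]{LO} for what follows. By hypothesis $E$ acts trivially on a subgroup of finite index in $Y$, hence on $Y$ and $L$. So we may regard $j$ as a square integer matrix with determinant prime to $|E|$. Choose $m>0$ with $m\det j\equiv1\pmod{|E|}$. The matrix $j\oplus m$ is congruent modulo $|E|$ to an integer matrix of determinant $1$. Applying \eqref{cong} to the splitting $(K,Y\times\Z)$ of $G\times\Z$ gives
\[
H\times\Z\cong(G\times\Z)_{j\oplus m}\cong G\times\Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
In a virtually polycyclic group given by a finite presentation, one can test membership, normality and finiteness of index, and compute presentations, intersections and centres of subgroups \cite{BCRS}. One can also compute FC-centres \cite{Eick}. So we can test whether a pair of subgroups is a full splitting, and by Proposition \ref{split} an enumeration of pairs finds one. Let $r$ be the rank of $Y$. If $E=1$ or $r=0$, then $G$ is the only deformation, so assume otherwise.

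Minkowski's reduction theory of positive definite forms (see \cite{Sie}) gives a computable bound $b(r)$ such that every finite subgroup of $GL_r(\Z)$ is conjugate in $GL_r(\Z)$ to a group of matrices with entries at most $b(r)$ in absolute value. So we can write a finite list containing every $E$-lattice $L$ of rank $r$ up to isomorphism. For each $L$ compute $\Hom_E(Y,L)$, choose representatives $j$ modulo $|E|$, and keep those whose determinant is prime to $|E|$. By Theorem \ref{main} and \eqref{cong}, the groups $G_j$ so obtained are exactly the finitely generated groups elementarily equivalent to $G$, up to isomorphism.

The isomorphism problem for virtually polycyclic groups is decidable \cite{Seg}. This lets us remove repetitions, and decide whether a second given group occurs in the list.
\end{proof}

\end{document}
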